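\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}

\title[Delocalisation on almost planar graphs]{On the delocalisation of height functions on almost planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of van Engelenburg and Lis that the height functions dual to ferromagnetic O(2) spin models delocalise, at large inverse temperature $\beta$, on every periodic almost planar graph. The argument takes place in finite volume, and uses no FKG inequality, percolation theory or Coulomb gas expansion. It does not need periodicity, and it bounds the variance at distance $R$ from the boundary from below by a multiple of $\beta\log R$. Its first step also gives a direct proof that the variance is monotone in $\beta$.
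\end{abstract}

\maketitle

\section{Introduction}
An integer-valued random surface over a two-dimensional lattice can have unbounded fluctuations, although the discreteness of its values tends to pin it down. This was first proved by Fr\"ohlich and Spencer~\cite{FS}, with a multiscale expansion of a Coulomb gas, in their work on the Berezinskii--Kosterlitz--Thouless (BKT) transition. Renormalisation has since led to much finer results, see e.g.~\cite{BPR}. A second route was found by Lammers~\cite{Lam}. He ruled out translation invariant Gibbs measures on periodic planar graphs of degree at most three, for convex potentials with $\mathcal V(1)\leq \mathcal V(0)+\log 2$. His argument builds on the FKG inequality, on Sheffield's theory of gradient Gibbs measures, and on the non-coexistence of infinite clusters in the plane~\cite{She}. It was developed further in~\cite{LO,Lam22,GL} and gave new proofs of the BKT transition~\cite{vEL1,AHPS}. A recent overview can be found in~\cite{DL}.

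Van Engelenburg and Lis~\cite[Theorem~5.3]{vEL} extended delocalisation to periodic graphs whose edges may cross, and to all height functions dual to a spin potential $\cU$ with $-\cU$ positive definite. These height functions need not have convex potentials. Their proof combines Fourier duality with an extension of Ginibre's inequality to show that the variance is monotone in the coupling constants. Monotonicity is then used to make the potential convex, the graph planar and the degrees at most three. At that point Lammers' theorem is invoked, and a dichotomy based on the FKG inequality for the absolute value of the height~\cite{LO,vEL1} converts its conclusion into divergence of the variance.

In this article we prove their theorem from scratch. We show that for large $\beta$ and $R$, in any domain with zero boundary conditions that contains the ball of radius $R$ around a vertex $o$,
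\[
\operatorname{Var}(h_o)\geq c\,\beta\log R .
\]
The proof consists of three observations. First, the gradient of the height is a compound Poisson vector conditioned to lie in a linear subspace, and shrinking the subspace lowers variances. Second, on a planar graph of degree three with \emph{free} boundary, the average heights of four consecutive boundary arcs cannot all be close with high probability. Each scale therefore adds a constant to the variance along the boundary. Third, if $g$ is such a free height function, and $\varphi,\psi$ are maps into its graph that agree far from $o$, then $g\circ\varphi-g\circ\psi$ has \emph{zero} boundary values. Restricting to functions of this form deals with the potential, the crossings, the degrees and the boundary conditions in one step. The only outside facts we need are Poisson thinning, the Jordan curve theorem, and two textbook properties of Bessel functions.

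Several ingredients have a history. The role of degree three, the constant $\log 2$, and the coin tossed on a flat edge are taken from~\cite{Lam}. The reflection of clusters is that of the algorithm of Evertz, Hasenbusch, Marcu, Pinn and Solomon~\cite{EHMPS}, developed as a tool for proofs by Cohen-Alloro and Peled~\cite{CP}. Passing to the sum and difference of two copies goes back to Ginibre~\cite{Gin}, and Lemma~\ref{lem:subspace} is a Poisson analogue of an inequality of Regev and Stephens-Davidowitz~\cite{RSD} for lattice Gaussians. Comparisons of this kind for Bessel weights were derived from the Gaussian case in~\cite{AHPS,OAI}. Our use of the lemma generalises the splitting of edges and gluing of vertices in~\cite{vEL}. A logarithmic rate is also known for the standard models~\cite{FS,Lam22,DEG}. What appears to be new is the argument with four arcs and the passage from free to zero boundary conditions, which together replace all the infinite volume theory.

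The plan of the article is the following.
\begin{itemize}
\item In Section~\ref{sec:mon} we prove the inequality for subspaces, and deduce the monotonicity theorem of~\cite{vEL} in a stronger form.
\item In Section~\ref{sec:free} we obtain logarithmic fluctuations along a free boundary.
\item In Section~\ref{sec:deloc} we prove the main result, Theorem~\ref{thm:deloc}.
\item In Section~\ref{sec:bkt}, which is not needed for the main result, we add abridged versions of the arguments of~\cite{vEL} for the matching upper bound and for the slow decay of spin correlations.
\end{itemize}

\section{Linear constraints and monotonicity of the variance}\label{sec:mon}

\subsection{Setup}\label{sec:setup}
We work in the setting of~\cite[Section~5.1]{vEL}. Take a finite connected graph $G=(V,E)$, possibly with multiple edges, and a boundary vertex $\partial\in V$. Orient the edges arbitrarily, write $\dd h_{xy}=h_y-h_x$, and let $H_\star=\{\dd f: f\in\RR^V\}$ be the space of gradients. Standard inner products are denoted by $(\cdot,\cdot)$.

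Each edge carries a number $\beta_e\geq0$ and an even $C^2$ function $\cU_e$ on $\RR/2\pi\ZZ$ with $-\cU_e$ positive definite. After adding a constant, which does not affect the model, we have
\begin{equation}\label{eq:U}
\cU_e(t)=\sum_{j\geq1}a_{e,j}(1-\cos jt),\qquad a_{e,j}\geq0,
\end{equation}
and $\sum_j j^2a_{e,j}\leq\cU_e''(0)<\infty$ by Fatou's lemma. Let $p_e(n)$, $n\in\ZZ$, be the Fourier coefficients of $\exp(-\beta_e\cU_e)$. The \emph{height function} has the law
\[
\nu_\beta(h)\propto\prod_{e\in E}p_e(\dd h_e),\qquad h:V\to\ZZ,\quad h_\partial=0 .
\]

\begin{definition}
A random vector in $\ZZ^m$ is \emph{Poissonian} if it is distributed as $\sum_{i=1}^N\sigma_i\xi_i$, where $N$ is a Poisson variable, the $\sigma_i$ are uniform signs, the $\xi_i\in\ZZ^m$ are identically distributed and square integrable, and all these variables are independent.
\end{definition}

A Poissonian vector has an atom at $0$, so it can be conditioned to lie in any linear subspace. A vector with independent Poissonian coordinates is Poissonian.

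By~\eqref{eq:U}, $\exp(-\beta_e\cU_e)$ is the characteristic function of a Poissonian variable $X_e$, in which jumps of size $j$ have intensity $\beta_ea_{e,j}$. Thus $X_e$ has law $p_e$. Take these variables independent. Every integer point of $H_\star$ is the gradient of a unique height function, and therefore
\begin{equation}\label{eq:cond}
\dd h\text{ under }\nu_\beta\text{ has the law of }X=(X_e)_{e\in E}\text{ conditioned on }X\in H_\star .
\end{equation}
Note that $h$ is a linear function of $\dd h$.

\subsection{Shrinking the subspace}
The next statement contains~\cite[Theorem~5.1]{vEL}, which is the monotonicity for $f=\delta_x-\delta_y$.

\begin{theorem}[Superadditivity]\label{thm:mon}
For all $\beta,\beta'\in[0,\infty)^E$ and $f\in\RR^V$,
\[
\nu_{\beta+\beta'}[(h,f)^2]\geq\nu_{\beta}[(h,f)^2]+\nu_{\beta'}[(h,f)^2].
\]
In particular, $\nu_\beta[(h,f)^2]$ is nondecreasing in each $\beta_e$.
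\end{theorem}

It follows from the only correlation inequality used in this article.

\begin{lemma}[Subspaces]\label{lem:subspace}
Let $X$ be a Poissonian vector in $\ZZ^m$, let $L'\subset L\subset\RR^m$ be linear subspaces, and let $\lambda:L\to\RR$ be linear. Then
\[
\EE[\lambda(X)^2\mid X\in L]\geq\EE[\lambda(X)^2\mid X\in L'].
\]
\end{lemma}

\begin{proof}
Double the mean of $N$, take a second independent sequence of signs $\sigma'_i$, and put
\[
S=\sum_{i=1}^N\sigma_i\xi_i,\qquad S'=\sum_{i=1}^N\sigma'_i\xi_i,\qquad X_1=\frac{S+S'}2,\qquad X_2=\frac{S-S'}2 .
\]
The vector $X_1$ collects the jumps with $\sigma_i=\sigma_i'$, and $X_2$ collects the others. By Poisson thinning they are independent copies of $X$. On the other hand, $S$ and $S'$ are independent and identically distributed given $N$ and $\xi=(\xi_i)$. The event $\{X_1\in L,\ X_2\in L'\}$ says exactly that $S$ and $S'$ lie in $L$ and in the same coset of $L'$. On this event $\lambda(X_1)^2-\lambda(X_2)^2=\lambda(S)\lambda(S')$. Summing over the countably many cosets $Q\in L/L'$ that meet $\ZZ^m$, we get
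\[
\EE\big[(\lambda(X_1)^2-\lambda(X_2)^2)\mathbf 1_{X_1\in L}\mathbf 1_{X_2\in L'}\big]
=\EE\Big[\sum_{Q}\EE[\lambda(S)\mathbf 1_{S\in Q}\mid N,\xi]^2\Big]\geq0 .
\]
It remains to divide by $\PP(X\in L)\PP(X\in L')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mon}]
Let $X,X'$ be independent vectors as in~\eqref{eq:cond} for $\beta$ and $\beta'$, so that $X+X'$ is the vector for $\beta+\beta'$. Apply Lemma~\ref{lem:subspace} to $(X,X')$ with $L=\{(x,x'):x+x'\in H_\star\}$ and $L'=H_\star\times H_\star$. Conditioned on $L$, the height function with gradient $X+X'$ has law $\nu_{\beta+\beta'}$. Conditioned on $L'$, it is the sum of two independent centred height functions with laws $\nu_\beta$ and $\nu_{\beta'}$.
\end{proof}

\section{Logarithmic fluctuations along a free boundary}\label{sec:free}

\subsection{Setup}\label{sec:setup2}
In this section $G$ is a finite connected graph of degree at most three, drawn without crossings in the closed upper half-plane. We fix a set $B$ of vertices that lie on the horizontal axis and have degree at most two. We also fix an even summable function $q:\ZZ\to(0,\infty)$ such that
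\begin{equation}\label{eq:q}
q(0)\geq q(1)\geq q(2)\geq\cdots\qquad\text{and}\qquad q(1)\geq\tfrac12q(0).
\end{equation}
Let $g$ be a random integer-valued function on the vertices, defined up to an additive constant, with law proportional to $\prod_e q(\dd g_e)$.

\begin{proposition}\label{prop:free}
If $|B|=4^k$, then $\EE[(g_u-g_v)^2]\geq k/128$ for some $u,v\in B$.
\end{proposition}

We will reflect $g$ in \emph{levels}, by which we mean elements of $\frac12\ZZ$. For an edge $e=xy$ and a level $\ell$, set
\[
r_e(\ell)=\min\Big\{1,\frac{q(2\ell-g_x-g_y)}{q(g_x-g_y)}\Big\}.
\]
By~\eqref{eq:q}, this function equals $1$ between $g_x$ and $g_y$, and decreases to $0$ on either side. Take uniform variables $\eta_e\in(0,1)$, independent of each other and of $g$, and define the set of \emph{mirrors} of $e$ by
\[
M_e=\{\ell:2\ell\geq g_x+g_y,\ r_e(\ell)\geq\eta_e\}\cup\{\ell:2\ell\leq g_x+g_y,\ r_e(\ell)\geq1-\eta_e\}.
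\]
These sets have two properties.
\begin{itemize}
\item[(a)] Given $g$ they are independent, and $\PP(\ell\in M_e\mid g)=r_e(\ell)$.
\item[(b)] $M_e$ is a finite interval of levels that contains $g_x$ and $g_y$, and it has at least two elements.
\end{itemize}
The last claim is clear if $g_x\neq g_y$. Otherwise $r_e(g_x\pm\frac12)=q(1)/q(0)\geq\frac12$, and one of $\eta_e$ and $1-\eta_e$ is at most $\frac12$.

We say that $\ell$ \emph{separates} two sets of vertices if every path between them has an edge $e$ with $\ell\in M_e$. All paths are self-avoiding. Adding a constant to $g$ shifts all mirrors by that constant, so the number of separating levels does not depend on how $g$ is normalised.

\subsection{Two separating levels force a fluctuation}
A separating level allows us to reflect the heights on one set while keeping those on the other. This has little effect if the level is close to their common height, but two different levels cannot both be close to it.

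\begin{lemma}[Reflection]\label{lem:reflect}
Let $A,A'$ be disjoint nonempty sets of vertices, and let $m,m'$ be the averages of $g$ over them. Then
\[
\PP(\text{at least two levels separate $A$ and $A'$})\leq2\,\PP(|m-m'|\geq\tfrac14).
\]
\end{lemma}

\begin{proof}
Normalise $g$ to vanish at a fixed vertex of $A$. Fix a level $\ell$ and let $C=\{e:\ell\in M_e\}$. For $e=xy$ write $\alpha_e=q(g_x-g_y)$ and $\alpha'_e=q(2\ell-g_x-g_y)$. By~(a), the law of $(g,C)$ is proportional to
\begin{equation}\label{eq:joint}
\prod_{e\in C}\min\{\alpha_e,\alpha_e'\}\prod_{e\notin C}(\alpha_e-\alpha_e')_+ .
\end{equation}
The event $\mathcal S_\ell$ that $\ell$ separates $A$ and $A'$ depends only on $C$. On this event, keep $C$ fixed and replace $g$ by $2\ell-g$ at all vertices that can be reached from $A'$ without using an edge of $C$. This involution does not change $g$ on $A$. An edge with exactly one reflected endpoint belongs to $C$, and its $\alpha_e$ and $\alpha_e'$ are exchanged. On all other edges both numbers are unchanged. Hence~\eqref{eq:joint} is preserved, and on $\mathcal S_\ell$ the pairs $(m,m')$ and $(m,2\ell-m')$ have the same distribution.

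Let $\mathcal E$ be the event that at least two levels separate. One of any two levels is at distance at least $\frac14$ from $m$, so
\begin{align*}
\PP(\mathcal E,\ |m-m'|<\tfrac14)
&\leq\sum_\ell\PP(\mathcal S_\ell,\ |\ell-m|\geq\tfrac14,\ |m-m'|<\tfrac14)\\
&=\sum_\ell\PP(\mathcal S_\ell,\ |\ell-m|\geq\tfrac14,\ |m+m'-2\ell|<\tfrac14).
\end{align*}
The events in the last sum are disjoint, because $2\ell$ must be the integer nearest to $m+m'$. On each of them $|m-m'|\geq2|\ell-m|-|m+m'-2\ell|>\frac14$. The sum is therefore at most $\PP(|m-m'|\geq\frac14)$, and the lemma follows.
\end{proof}

\subsection{Four arcs}
Planarity enters only through the following deterministic statement.

\begin{lemma}[Crossing]\label{lem:cross}
Let $A_1,A_2,A_3,A_4$ be nonempty subsets of $B$, each lying strictly to the left of the next. Then at least two levels separate $A_1$ and $A_3$, or at least two levels separate $A_2$ and $A_4$.
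\end{lemma}

\begin{proof}
Let $\pi$ range over the paths from $A_1$ to $A_3$, and $\pi'$ over those from $A_2$ to $A_4$. By~(b), the mirror sets of consecutive edges intersect, so $M(\pi)=\bigcup_{e\in\pi}M_e$ is an interval of levels. The levels that separate $A_1$ and $A_3$ are those that lie in every $M(\pi)$. These are the levels $\ell$ with $s\leq\ell\leq t$, where
\[
s=\max_\pi\min M(\pi),\qquad t=\min_\pi\max M(\pi).
\]
Define $s',t'$ in the same way from the paths $\pi'$.

Any $\pi$ and $\pi'$ have a common vertex by planarity. If it is interior to both paths, then each of them uses two of its at most three edges. If it is an endpoint of one path, then it is interior to the other, which uses both of its edges. In either case $\pi$ and $\pi'$ share an edge, so by~(b) the intervals $M(\pi)$ and $M(\pi')$ share two levels. Consequently $t-s'\geq\frac12$ and $t'-s\geq\frac12$. Adding these gives $(t-s)+(t'-s')\geq1$, and hence $t-s\geq\frac12$ or $t'-s'\geq\frac12$.
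\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
For $A\subset B$ let $m_A$ be the average of $g$ over $A$, and let
\[
D(A)=\frac1{|A|}\sum_{u\in A}(g_u-m_A)^2=\frac1{2|A|^2}\sum_{u,v\in A}(g_u-g_v)^2 .
\]
It suffices to show that $\EE[D(B)]\geq k/256$, which is trivial for $k=0$. For $k\geq1$, divide $B$ from left to right into four sets $A_1,\dots,A_4$ of equal size, with averages $m_1,\dots,m_4$. Lemmas~\ref{lem:reflect} and~\ref{lem:cross} and Markov's inequality give
\[
1\leq 2\,\PP(|m_1-m_3|\geq\tfrac14)+2\,\PP(|m_2-m_4|\geq\tfrac14)\leq32\,\EE[(m_1-m_3)^2+(m_2-m_4)^2].
\]
Moreover,
\[
D(B)-\frac14\sum_{i=1}^4D(A_i)=\frac14\sum_{i=1}^4(m_i-m_B)^2\geq\frac{(m_1-m_3)^2+(m_2-m_4)^2}8 .
\]
Thus $\EE[D(B)]\geq\frac14\sum_i\EE[D(A_i)]+\frac1{256}$, and we conclude by induction on $k$.
\end{proof}

\section{Delocalisation on almost planar graphs}\label{sec:deloc}

\subsection{Setup}
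Let $\Gamma$ be an infinite connected graph whose vertices are points of $\RR^2$. We call it \emph{almost planar} if the degrees, the distances between neighbours, and the numbers of vertices in unit discs are all bounded. Distances are Euclidean, and edges are allowed to cross. This includes the lattices of~\cite{vEL}, which have finite degrees and are doubly periodic with finitely many vertices per period.

We put the same potential $\cU(t)=\sum_{j\geq1}a_j(1-\cos jt)$, as in Section~\ref{sec:setup}, and the same $\beta$ on all edges. As is implicit in~\cite{vEL}, we exclude constant $\cU$, for which $h\equiv0$. For a finite set of vertices $\Lambda$, the \emph{wired graph} consists of the edges that meet $\Lambda$, with all vertices outside $\Lambda$ merged into $\partial$. We write $\nu_{\Lambda,\beta}$ for the law of the height function on this graph.

\begin{theorem}[Delocalisation]\label{thm:deloc}
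Let $\Gamma$ be almost planar. There is $\beta_0=\beta_0(\Gamma,\cU)\in(0,\infty)$ with the following property. If $\beta\geq\beta_0$, $k\geq 1$ is an integer, and $\Lambda$ contains all vertices within distance $4^{k+1}$ of a vertex $o$, then
\[
\nu_{\Lambda,\beta}[h_o^2]\geq\Big\lfloor\frac{\beta}{\beta_0}\Big\rfloor\frac{k}{128}.
\]
In particular, for every $\beta\geq\beta_0$ the variance of $h_o$ tends to infinity along every wired exhaustion of $\Gamma$.
\end{theorem}

\subsection{Two maps into a brick wall}
Let $\BB$ be the graph on $\ZZ\times\ZZ_{\geq0}$ with all horizontal nearest neighbour edges, and with the vertical edges from $(i,j)$ to $(i,j+1)$ for $i+j$ odd. This is one half of the hexagonal lattice. Its degrees are at most three, and the vertices $(2i,0)$ have degree two. Its graph distance is at most three times the $\ell^1$ distance.

\begin{lemma}[Routing]\label{lem:route}
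There is an integer $K\geq1$, depending only on $\Gamma$, with the following property. Let $o$ be a vertex of $\Gamma$, let $R>0$, and let $u,v\in\BB$ satisfy $|u|,|v|\leq R/2$. Then there are maps $\varphi_u,\varphi_v$ from the vertices of $\Gamma$ to those of $\BB$ such that
\begin{itemize}
\item[(i)] $\varphi_u(o)=u$, $\varphi_v(o)=v$, and $\varphi_u(x)=\varphi_v(x)$ whenever $|x-o|\geq R$;
\item[(ii)] each edge $xy$ of $\Gamma$ can be assigned a path from $\varphi_u(x)$ to $\varphi_u(y)$ and a path from $\varphi_v(y)$ to $\varphi_v(x)$, of total length at most $K$, so that each edge of $\BB$ is traversed at most $K$ times altogether.
\end{itemize}
\end{lemma}

\begin{proof}
Translate $\Gamma$ so that $o=0$. For $z\in\{u,v\}$ let $\varphi_z=\rho\circ T_z$, where
\[
T_z(x)=x+(1-|x|/R)_+\,z,\qquad\rho(x_1,x_2)=(\lfloor x_1\rfloor,\lfloor|x_2|\rfloor).
\]
In words, we drag the origin to $z$, fold the plane along the axis, and round. Property~(i) is immediate. Since $|z|\leq R/2$, we have
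\[
\tfrac12|x-y|\leq|T_z(x)-T_z(y)|\leq\tfrac32|x-y| .
\]
For~(ii) use shortest paths. Their lengths are bounded by the second inequality. If the path between $\varphi_z(x)$ and $\varphi_z(y)$ uses a given edge of $\BB$, then $T_z(x)$ is within a bounded distance of that edge or of its reflection in the axis. By the first inequality, $x$ then lies in one of two sets of bounded diameter. This leaves a bounded number of choices for $xy$. All these bounds depend only on $\Gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:deloc}}
Take $K$ from Lemma~\ref{lem:route}, choose $\kappa\geq1$ with $a_\kappa>0$, and set
\[
\gamma=3K,\qquad\beta_0=K\gamma/a_\kappa .
\]
By Theorem~\ref{thm:mon} it is enough to treat $\beta=\beta_0$.

\subsubsection*{The free model}
Let $p(n)=e^{-\gamma}I_n(\gamma)$, where $I_n$ is the modified Bessel function. This is the Poissonian law with characteristic function $\exp(-\gamma(1-\cos t))$. It is classical that $I_n(\gamma)$ is positive and decreasing in $n\geq0$, and that $I_0(\gamma)-I_2(\gamma)=\frac2\gamma I_1(\gamma)$, see~\cite[\S10.37 and \S10.29(i)]{DLMF}. Hence $p(0)\leq(1+2/\gamma)p(1)$. As $(1+2/\gamma)^K\leq e^{2/3}<2$, the weight $q(n)=p(n)^K$ satisfies~\eqref{eq:q}.

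Put $R=4^{k+1}$ and $B=\{(2i,0):0\leq i<4^k\}$, so that Lemma~\ref{lem:route} applies to every pair $u,v\in B$. Let $G$ be a finite connected subgraph of $\BB$ that contains $B$ and, for every such pair, the paths assigned to all edges meeting $\Lambda$. Let $g$ be the free height function on $G$ with weight $q$. By Proposition~\ref{prop:free} we can fix $u,v\in B$ with
\begin{equation}\label{eq:uv}
\EE[(g_u-g_v)^2]\geq k/128 .
\end{equation}
From now on we use the maps and paths of this pair.

\subsubsection*{One vector for both models}
To each edge $b$ of $G$ attach $K$ variables $Y_{b,1},\dots,Y_{b,K}$ of law $p$, all independent. By~(ii), every traversal of $b$ can be given its own index $i\leq K$. For an edge $e$ of the wired graph, whose two paths have $n_e\leq K$ steps in total, define
\begin{equation}\label{eq:X}
X_e=W_e+\kappa\sum_{(b,i)}\pm Y_{b,i}.
\end{equation}
The sum runs over these $n_e$ steps, and the sign records whether the step follows the orientation of $b$. The $W_e$ are further independent variables, with characteristic functions
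\[
\exp\big(-\beta_0\,\cU(t)+n_e\gamma(1-\cos\kappa t)\big).
\]
They exist and are Poissonian because $n_e\gamma\leq\beta_0a_\kappa$. No $Y_{b,i}$ is used twice, so the $X_e$ are independent, each with characteristic function $\exp(-\beta_0\cU)$.

\subsubsection*{Two subspaces}
The vector $(Y,W)$ is Poissonian, and $X$ is a linear function of it. Consider the real linear subspaces
\[
L=\{X\in H_\star\},\qquad L'=\{W=0\text{ and }Y_{\cdot,1}=\dots=Y_{\cdot,K}\text{ is a gradient on }G\},
\]
where $H_\star$ is the space of gradients of the wired graph. On $L'$ write $Y_{\cdot,i}=\dd g$. The sums in~\eqref{eq:X} then telescope, and give $X=\dd h$ with
\[
h=\kappa\,(g\circ\varphi_u-g\circ\varphi_v).
\]
By~(i), this function vanishes outside $\Lambda$. Hence $L'\subset L$, and on $L'$ we have $h_o=\kappa(g_u-g_v)$.

Conditioned on $L$, the function $h$ with $\dd h=X$ and $h_\partial=0$ has law $\nu_{\Lambda,\beta_0}$ by~\eqref{eq:cond}. Conditioned on $L'$, the function $g$ has law proportional to $\prod_bp(\dd g_b)^K$, so it is the free height function above. Lemma~\ref{lem:subspace} with $\lambda=h_o$, together with~\eqref{eq:uv}, yields
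\[
\nu_{\Lambda,\beta_0}[h_o^2]\geq\kappa^2\,\EE[(g_u-g_v)^2]\geq k/128 .
\]
Finally, a ball contains finitely many vertices, so every exhaustion eventually covers it. \qed

\section{The upper bound and the BKT phase}\label{sec:bkt}
We end with the two consequences of duality from~\cite{vEL} that complement Theorem~\ref{thm:deloc}. The method here is that of~\cite{vEL}. We only shorten the derivation of the duality, and use an explicit flow in place of the Green's function of the torus.

\subsection{The upper bound}
More general weights are allowed in this section. Let $p:\ZZ\to[0,\infty)$ be even, with $\sum_n n^2p(n)<\infty$ and $w(t)=\sum_np(n)e^{int}>0$ for all $t$. Put $\cU=-\log w$, so that $\beta$ is now absorbed in $\cU$. On a finite connected graph, let $\nu$ be the law of the height function with weight $p$. The dual spin measure $\mu$ lives on the compact group of divergence-free $J\in(\RR/2\pi\ZZ)^E$, and has density proportional to $\prod_ew(J_e)$ with respect to the Haar measure.

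For $\mathbf n\in\ZZ^E$, the character $J\mapsto e^{i(\mathbf n,J)}$ of this group is trivial if $\mathbf n$ is a gradient, by summation by parts. Otherwise $\mathbf n$ has a nonzero sum along some cycle, and a small multiple of that cycle shows that the character is nontrivial, so that its integral is zero. Expanding each $w$ in its Fourier series therefore gives, for $\epsilon\in\RR^E$,
\begin{equation}\label{eq:dual}
\nu[e^{i(\dd h,\epsilon)}]=\mu\Big[\prod_e\frac{w(J_e+\epsilon_e)}{w(J_e)}\Big].
\end{equation}
Replacing $\epsilon$ by $t\epsilon$ and differentiating twice at $t=0$, we obtain
\begin{equation}\label{eq:cov}
\nu[(\dd h,\epsilon)^2]=\sum_e\mu[\cU''(J_e)]\,\epsilon_e^2-\mu[(\cU'(J),\epsilon)^2]\leq C\,(\epsilon,\epsilon),
\end{equation}
where $C=\sup_e|\mu[\cU''(J_e)]|\leq\max|\cU''|$. Let $\Delta$ be the graph Laplacian with zero boundary condition at $\partial$. The choice $\epsilon=\dd\Delta^{-1}f$ gives the bound of~\cite[Corollary~3.1]{vEL},
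\[
\nu[(h,f)^2]\leq C\,(f,\Delta^{-1}f).
\]
Thus the variance stays bounded on transient graphs, and the order $\beta\log R$ in Theorem~\ref{thm:deloc} is optimal for balls in $\ZZ^2$.

\subsection{Slow decay of spin correlations}
Now let $\mu$ be a subsequential limit of the spin measures on growing square tori. For finitely supported $\epsilon$, the right-hand side of~\eqref{eq:dual} converges along the subsequence to a $C^2$ function of $\epsilon$. By L\'evy's continuity theorem the gradient measures converge to a measure $\nu$ on $\ZZ^2$ that satisfies~\eqref{eq:dual}, and hence also~\eqref{eq:cov}. In particular, second moments converge. Both limits are invariant under translations and quarter turns. Let $J_i$ be the value of $J$ on the edge from $(i,0)$ to $(i+1,0)$, and put $c_i=\mu[\cU'(J_0)\cU'(J_i)]$.

\begin{theorem}[{\cite[Theorem~4.2]{vEL}}]\label{thm:bkt}
If $\sup_x\nu[(h_x-h_{\mathbf 0})^2]=\infty$, then $\sum_{i\geq1}i|c_i|=\infty$.
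\end{theorem}

\begin{proof}
Suppose that the series converges, and let $v_n=\nu[(h_{(n,0)}-h_{\mathbf 0})^2]$. The identity in~\eqref{eq:cov}, applied to the straight path from $\mathbf 0$ to $(n,0)$, reads
\[
v_n=nv_1-2\sum_{i=1}^{n-1}(n-i)c_i=an+2\sum_{i\geq1}\min\{i,n\}\,c_i=an+O(1),
\]
where $a=v_1-2\sum_{i\geq1}c_i$. Next let $\epsilon$ be the average of the $m$ paths that go $r$ steps up, $n$ steps right and $r$ steps down, for $0\leq r<m$. The inequality in~\eqref{eq:cov} gives $0\leq v_n\leq C(n/m+2m)$. Since $m$ is arbitrary, $a=0$, and so $v_n$ is bounded. By symmetry and the triangle inequality, $\sup_x\nu[(h_x-h_{\mathbf 0})^2]\leq4\sup_nv_n<\infty$.
\end{proof}

\begin{remark}
For the potentials of Section~\ref{sec:deloc}, the hypothesis of Theorem~\ref{thm:bkt} holds whenever $\beta\geq\beta_0$. Indeed, let $\Lambda$ be the ball of radius $|x|/2$ around $x\neq\mathbf 0$. On a large torus, constrain $h$ to equal $h_{\mathbf 0}$ outside $\Lambda$. Lemma~\ref{lem:subspace} shows that the variance of $h_x-h_{\mathbf 0}$ is at least $\nu_{\Lambda,\beta}[h_x^2]$. This bound passes to $\nu$, and it diverges with $|x|$ by Theorem~\ref{thm:deloc}. We have thus also given a complete proof that the correlations $c_i$ of these spin models, the XY model among them, do not decay exponentially at low temperatures.
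\end{remark}

\end{document}
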